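# Undecidability of Behavioural and Contextual Equivalence for Finite Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper studies two equivalences between higher-order call-by-value programs with finite data and nondeterministic choice. One is contextual equivalence. The other is the behavioural equivalence induced by the modal logic of Simpson and Voorneveld, which coincides with applicative bisimilarity. We show that each is undecidable in a setting where the other is decidable. Bisimilarity is undecidable for the simply typed λ-calculus with finite data and choice, although every program terminates and contextual equivalence is decidable at all types. When divergence is added and must-convergence is observed, contextual equivalence is undecidable already at second-order types, where bisimilarity is decidable. Consequently, no effectively given grammar of formulas characterises it. In this sense the answer is negative to Simpson and Voorneveld's question of whether their logic can be restricted to capture contextual equivalence.

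## 1 Introduction

A notion of program equivalence should support reasoning about particular programs. With unbounded data and recursion, no reasonable equivalence is decidable. It is more informative to remove both, since any remaining difficulty is then due to the equivalence itself. The main result of this kind is Loader's theorem that equivalence in finitary PCF is undecidable [9]. In that deterministic language, applicative bisimilarity and contextual equivalence coincide. With nondeterminism they differ [7, 12], and there are two problems to consider.

**Behavioural equivalence.** Simpson and Voorneveld [15] define a modal logic for programs with algebraic effects. Its induced equivalence is a form of Abramsky's applicative bisimilarity [1]. They argue that this equivalence should be regarded as primary, because it preserves every property expressible in the logic. It is also usually the easier equivalence to establish, since its definition quantifies over arguments only.

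**Contextual equivalence.** This coarser relation identifies programs that no context can distinguish. Simpson and Voorneveld ask whether a restriction of their logic characterises it, and they single out nondeterminism as a case of interest [15, Section 7].

We show that neither equivalence is uniformly easier than the other. For recursion-free programs over finite data, the situation is as follows.

| Setting | Contextual equivalence | Behavioural equivalence |
|---|---|---|
| Terminating programs, or angelic choice | decidable at all orders | **undecidable at order 4** |
| Demonic or neutral choice, with divergence | **undecidable at order 2** | decidable up to order 2 |

The first undecidability result, Theorem 1, needs no divergence. Without choice, equivalence in the terminating calculus is decided by comparing finite tables. Binary choice keeps contextual equivalence decidable, but it leaves bisimilarity without any complete recursively enumerable proof system.

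The second result, Theorem 2, applies at an order where equivalence is decidable both in deterministic finitary PCF [13] and in nondeterministic Idealized Algol [11]. It leads to Theorem 3, which answers the question about restricting the logic.

Sections 2 and 3 recall the language and the logic, and prove decidability in the angelic case. Section 4 introduces an undecidable problem about circuits with nondeterministic gates. The main difficulty is to make a program pass data between gates without inspecting it, although the language has no abstract types. We overcome this with a test that only projections can pass. Sections 5 and 6 implement the test in two different ways. Section 7 treats restrictions of the logic, and Section 8 discusses related work.

## 2 A finite programming language

Types are $\tau ::= B \mid (\tau_1,\dots,\tau_n)\to\tau$, where a *base type* $B$ is a nonempty finite set, such as $\mathbf 1$ or $\mathsf{Bool}$. Base types have order 0. The order of $(\vec\sigma)\to\tau$ is the maximum of the order of $\tau$ and one plus the orders of the $\sigma_i$.

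Terms are simply typed, and are divided into values and computations:

$$V ::= x \mid b \mid \lambda(\vec x).M$$

$$M,N ::= \mathbf{return}\,V \mid V(\vec V) \mid \mathbf{let}\,M\Rightarrow x\,\mathbf{in}\,N \mid \mathbf{case}\,V\,\mathbf{of}\,\{b\Rightarrow M_b\}_{b\in B}\mid \mathit{or}(M,N).$$

We call this the *terminating calculus*. The *full calculus* adds natural numbers, the recursion operator $\mathbf{fix}$ and a divergent computation $\Omega$. It is the language of [15] for the signature $\{\mathit{or}\}$, with enumeration types and functions of several arguments.

A type or term is *finite* if it uses neither natural numbers nor $\mathbf{fix}$. A finite term may use $\Omega$. Our decision problems take closed finite terms as input, while contexts and arguments range over the whole calculus under consideration.

Evaluation is call-by-value, and $\mathit{or}(M,N)$ reduces to either branch. A *run* is a maximal reduction sequence. We write $\mathrm{Res}(M)$ for the set of *results*, the values returned by runs of $M$. We say that $M$ *must converge* if it has no infinite run.

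By normalisation of the simply typed calculus, results and must-convergence are computable for closed finite terms. In the terminating calculus, every computation must converge. We write $\mathrm{OR}$ for a finite iterated choice, the empty choice being $\Omega$. Programs that only make finite choices and case distinctions are often described in words.

## 3 Behavioural logic and equivalences

The logic of [15] has value formulas $\phi$ and computation formulas $\Phi$, both closed under negation and arbitrary conjunctions and disjunctions. The basic formulas are these.

- $V\models\{b\}$ if $V=b$.
- $W\models(\vec V\mapsto\Phi)$ if $W(\vec V)\models\Phi$.
- $M\models\Diamond\phi$ if some result of $M$ satisfies $\phi$.
- $M\models\Box\phi$ if $M$ must converge and all its results satisfy $\phi$.

The set $\mathcal O$ of permitted modalities is $\{\Diamond\}$ for *angelic* choice, $\{\Box\}$ for *demonic* choice, and $\{\Diamond,\Box\}$ for *neutral* choice. Terms are *behaviourally equivalent*, written $\equiv$, if they satisfy the same formulas. In the terminating calculus $\Box$ is $\neg\Diamond\neg$, so we take $\mathcal O=\{\Diamond\}$ there. We write $\lesssim$ for the preorder induced by the negation-free formulas when $\mathcal O=\{\Diamond\}$.

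We use the following instance of [15, Theorems 1 and 2], which for nondeterminism goes back to [6, 7, 12]. Its proof is unaffected by enumeration types, multiple arguments, or the removal of recursion.

**Proposition 3.1.** *The relations $\equiv$ and $\lesssim$ are applicative bisimilarity and similarity, and both are preserved by all term constructors. In particular:*

1. *Both are equality on base values. Two functions are related iff their applications to each tuple of closed values are related.*
2. *$M\lesssim N$ iff every result of $M$ is $\lesssim$ some result of $N$.*
3. *For $\mathcal O=\{\Diamond\}$, we have $M\equiv N$ iff $M$ and $N$ have the same results up to $\equiv$. For every $\mathcal O$, having the same results up to $\equiv$ and agreeing on must-convergence implies $M\equiv N$.*

Terms $M$ and $N$ are *contextually equivalent*, written $M\equiv_{\rm ctxt}N$, if the following hold for every closed context $K[-]$ of base type.

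- If $\Diamond\in\mathcal O$, then $K[M]$ and $K[N]$ have the same results.
- If $\Box\in\mathcal O$, then $K[M]$ must converge iff $K[N]$ must converge, and in that case their results agree.

In the full calculus, contexts of unit type suffice, so this is the definition of [15].

The next proposition is a finite form of the classical full abstraction results for may-testing (cf. [5, 14]). We include a proof that covers both calculi.

**Proposition 3.2.** *Let $\mathcal O=\{\Diamond\}$. In either calculus, contextual equivalence at finite types is mutual similarity, and it is decidable for closed finite terms.*

*Proof.* By induction on $\tau$, we compute a finite set $R_\tau$ of closed finite values, also regarded as a base type, and a finite term $\mu_\tau:\tau\to R_\tau$. They satisfy, for every closed $V:\tau$:

- (i) every $r\in\mathrm{Res}(\mu_\tau(V))$ has $r\lesssim V$;
- (ii) some $r\in\mathrm{Res}(\mu_\tau(V))$ has $V\lesssim r$.

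At base types, take the identity. Let $\tau=(\vec\sigma)\to\rho$. Consider tables $X$ assigning a subset $X(\vec s)\subseteq R_\rho$ to each $\vec s\in\prod_i R_{\sigma_i}$. In the terminating calculus we require these subsets to be nonempty. The function $r_X$ obtains $s_i$ by running $\mu_{\sigma_i}$ on its $i$-th argument, and returns any member of $X(\vec s)$. Let $R_\tau$ consist of the $r_X$.

For each $\vec s$, the program $\mu_\tau(f)$ chooses a number of trials, at most $|R_\rho|$, and at least one in the terminating calculus. A trial runs $f(\vec s)$ and applies $\mu_\rho$ to the result. The answers form $X(\vec s)$, and the program returns $r_X$.

For (i), a result of $r_X(\vec U)$ lies in $X(\vec s)$ for some $\vec s\lesssim\vec U$. It is below a result of $V(\vec s)$, and hence below a result of $V(\vec U)$.

For (ii), let the trials collect all possible answers. Given $\vec U$, choose answers $s_i$ of $\mu_{\sigma_i}(U_i)$ with $\vec U\lesssim\vec s$. Each result of $V(\vec U)$ is below a result of $V(\vec s)$. That result is below a member of $X(\vec s)$, which is a result of $r_X(\vec U)$.

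It follows that $M\lesssim N$ iff

$$\mathrm{Res}(\mathbf{let}\,M\Rightarrow y\,\mathbf{in}\,\mu_\tau(y))\subseteq \mathrm{Res}(\mathbf{let}\,N\Rightarrow y\,\mathbf{in}\,\mu_\tau(y)).$$

The forward implication holds by Proposition 3.1, and the converse by (ii) and (i). This inclusion is decidable for finite terms and is implied by contextual equivalence. Conversely, mutual similarity implies contextual equivalence by Proposition 3.1. ∎

## 4 Circuits and projections

**Definition 4.1.** A *gate system* consists of:

- a finite set $C$ of *signals*, with $|C|\ge3$;
- a nonempty set $I\subseteq C$ of initial signals and a set $A\subseteq C$ of accepted signals;
- finitely many *gates* $g$, each assigning a nonempty set $g(a,b)\subseteq C$ to every pair of signals.

A *circuit* is a finite sequence of nodes, one of which is designated as the output. Each node is either a source or a gate applied to two earlier nodes. A *valuation* gives each source a signal in $I$, and each gate node a signal in $g(a,b)$, where $a,b$ are the signals of its inputs. A circuit is *correct* if every valuation gives the output a signal in $A$.

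**Lemma 4.2.** *The halting problem reduces to the question of whether a gate system has a correct circuit.*

*Proof.* Consider rewriting rules $ab\to cd$ over a finite alphabet $\Gamma$ containing letters $0,q,1$. The halting problem reduces to asking whether $0^nq\to^*1^{n+1}$ for some $n$. To see this, take a Turing machine that starts at the right end of a blank tape extending to the left. Record the state in the scanned cell, so that each move changes two adjacent cells. Add rules that, after halting, overwrite the word with the new letter $1$.

The signals are the letters, five *position signals* $\mathsf{before},\mathsf{first},\mathsf{here},\mathsf{next},\mathsf{after}$, and two further signals $\mathsf{skip},\mathsf{fail}$. Put $I=\{\mathsf{before},\mathsf{first}\}$ and $A=\{1,\mathsf{skip}\}$. Two gates ignore their second input:

| input | step | init |
|---|---|---|
| before | before, here, skip | skip |
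| first, here | next, skip | $q$ |
| next, after | after, skip | $0$ |
| skip | skip | skip |

Each rule $\rho=(ab\to cd)$ gives a deterministic gate. For every signal $p$ and letter $t$, put

$$\rho(p,\mathsf{skip})=\mathsf{skip},\quad \rho(\mathsf{next},a)=c,\quad \rho(\mathsf{here},b)=d,\quad \rho(\mathsf{before},t)=\rho(\mathsf{after},t)=t.$$

All cases not listed, for all gates, give $\mathsf{fail}$.

A *chain* consists of a source $m_0$ and nodes $m_j=\mathrm{step}(m_{j-1})$ for $1\le j\le n$. For $0\le i\le n$, define a valuation $v_i$ of the chain as follows. The nodes preceding $m_i$ carry $\mathsf{before}$. The node $m_i$ carries $\mathsf{first}$ if $i=0$, and $\mathsf{here}$ otherwise. The node $m_{i+1}$, if present, carries $\mathsf{next}$, and later nodes carry $\mathsf{after}$. Every other valuation gives $m_n$ the signal $\mathsf{before}$ or $\mathsf{skip}$.

Say that a node *spells* $w_0\cdots w_n$ if it carries $w_i$ in $v_i$ for each $i$. Then $\mathrm{init}(m_n)$ spells $0^nq$. Suppose that $t$ spells a word $w$ and $j\ge1$. Then $\rho(m_j,t)$ avoids $\mathsf{fail}$ in all the $v_i$ iff $\rho$ applies to $w$ at positions $j-1,j$. In that case it spells the rewritten word.

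Thus a derivation of $1^{n+1}$ gives a circuit whose output is $1$ in every $v_i$ and $\mathsf{skip}$ in every other valuation. This circuit is correct.

Conversely, take a correct circuit. Consider the valuation in which all sources carry $\mathsf{first}$ and no step gate chooses $\mathsf{skip}$. No node carries $\mathsf{skip}$, so the output is $1$. Tracing this letter backwards, we find a chain $m_0,\dots,m_n$ and nodes

$$t_0=\mathrm{init}(m_n),\qquad t_k=\rho_k(p_k,t_{k-1})\quad(1\le k\le l),$$

where $t_l$ is the output.

Extend each $v_i$ to the whole circuit. Give all other sources the signal $\mathsf{first}$, and let all other step gates choose $\mathsf{skip}$ whenever they can. Then no node outside the chain carries $\mathsf{before}$, $\mathsf{here}$, $\mathsf{next}$ or $\mathsf{after}$.

Each $t_k$ carries a letter or $\mathsf{fail}$, and $\mathsf{fail}$ would propagate to the output. So each $t_k$ carries a letter, and $t_l$ carries $1$. This forces every $p_k$ to lie on the chain, and $v_0$ shows that $p_k\ne m_0$. The words spelt by $t_0,\dots,t_l$ therefore form a derivation from $0^nq$ to $1^{n+1}$. ∎

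The test for projections rests on a classical lemma of Yablonskii [18]. Call a set *small* if it has one or two elements, and call a product of small sets a *box*.

**Lemma 4.3.** *Let $|D|\ge3$. Suppose that $\psi:D^n\to D$ satisfies $\psi(d,\dots,d)=d$ for all $d$, and takes at most two values on each box. Then $n\ge1$ and $\psi$ is a projection.*

*Proof.* Since $\psi$ is not constant, it depends on some coordinate, say the first. Choose $u\in D^{n-1}$ such that $\ell(x)=\psi(x,u)$ takes two distinct values $p,p'$. The points $(x,u),(x',u),(x,v)$ always lie in a box, so

$$\ell(x)\ne\ell(x')\quad\Longrightarrow\quad \psi(x,v)\in\{\ell(x),\ell(x')\}\text{ for all }v. \tag{1}$$

Take $r\notin\{p,p'\}$. As $\ell(r)$ differs from $p$ or from $p'$, we get $r=\psi(r,\dots,r)\in\{\ell(r),p,p'\}$. Hence $\ell(r)=r$, and $\ell$ takes at least three values.

For any $x$, choose $x',x''$ such that $\ell(x),\ell(x'),\ell(x'')$ are distinct. Two applications of (1) give $\psi(x,v)=\ell(x)$ for all $v$. Thus $\psi(x,v)=\psi(x,\dots,x)=x$. ∎

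**Corollary 4.4.** *Let $|D|\ge3$, and let $\varphi:\mathcal P(D)^n\to\mathcal P(D)$ be monotone. Suppose that $\varphi$ sends tuples of small sets to small sets, and that $d\in\varphi(\{d\},\dots,\{d\})$ for all $d$. Then there is an index $j$ such that:*

1. *$\varphi(\vec S)\supseteq S_j$ whenever all $S_i$ are nonempty;*
2. *$\varphi(\vec S)\subseteq S_j$ whenever all $S_i$ have at most two elements.*

*Proof.* Choose $\psi(\vec u)\in\varphi(\{u_1\},\dots,\{u_n\})$ with $\psi(d,\dots,d)=d$. By monotonicity, Lemma 4.3 applies, so $\psi$ is the $j$-th projection for some $j$. Monotonicity now gives (1).

For (2), enlarge $S_j$ to a two-element set $S$, and the other entries to small sets. The value of $\varphi$ on this tuple is small and contains $S$, so it equals $S$. Finally, $S_j$ is the intersection of its two-element supersets. ∎

## 5 Undecidability of behavioural equivalence

**Theorem 1.** *Behavioural equivalence of closed order-four terms of the terminating calculus is $\Pi^0_1$-hard. This holds both when equivalence is taken in the terminating calculus and when it is taken in the full calculus with $\mathcal O=\{\Diamond\}$.*

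We treat the two cases together. Fix a gate system, and let $D=C\cup\{e\}$ for a new element $e$. Let $G$ consist of the gates and a label $\mathrm{src}$ for sources.

A *token* is a value of type $\mathsf{Tok}=D\to\mathsf{Bool}$. The *content* of a closed token is

$$\|V\|=\{d\in D\mid \mathsf{true}\in\mathrm{Res}(V(d))\}.$$

For $S\subseteq D$, let $\langle S\rangle$ be the token that may return $\mathsf{false}$ on every argument, and may also return $\mathsf{true}$ on members of $S$.

For a monotone map $m:\mathcal P(D)^2\to\mathcal P(D)$, define a token $[m](x,y)$ as follows. On argument $d$, it may return $\mathsf{false}$. It may also choose sets $S,S'$ with $d\in m(S,S')$, apply $x$ to each member of $S$ and $y$ to each member of $S'$, and return the conjunction of the answers. For closed $V,V'$, the token $[m](V,V')$ is mutually similar to $\langle m(\|V\|,\|V'\|)\rangle$.

We use several *worlds* $w$, each assigning a set $\Delta_w(g)$ of monotone maps to every label $g\in G$. In the table, a set stands for the corresponding constant map.

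| $w$ | $\Delta_w(\mathrm{src})$ | $\Delta_w(g)$ for a gate $g$ |
|---|---|---|
| null | $\emptyset$ | $\emptyset$ |
| test | all small sets | all small sets, and both projections |
| $d$, for $d\in D$ | $\{d\}$ | $\{d\}$, and both projections |
| real | $\{c\}$ for $c\in I$ | $m_{a,b,c}$ for $a,b\in C$ and $c\in g(a,b)$ |

Here $m_{a,b,c}(S,S')$ is the image of $S\times S'$ under the function that sends $(a,b)$ to $c$ and every other pair to $e$. Put

$$z_w=\lambda(g,x,y).\ \mathrm{OR}_{m\in\Delta_w(g)}\ \mathbf{return}\,[m](x,y)\quad:\quad \mathsf Z=(G,\mathsf{Tok},\mathsf{Tok})\to\mathsf{Tok}.$$

Every map in every world is pointwise contained in a map of the test world for the same label. Hence

$$z_w\lesssim z_{\rm test}. \tag{2}$$

Let $A_{\rm test}=D$, $A_d=\{d\}$ and $A_{\rm real}=A\cup\{e\}$.

**Definition 5.1.** A closed value $F:\mathsf Z\to\mathsf{Tok}$ *passes* if:

- (P0) $F(z_{\rm null})$ has a result;
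- (P1) every result of $F(z_{\rm test})$ has content of size at most two;
- (P2) for each $w\ne{\rm null}$, the content of every result of $F(z_w)$ meets $A_w$.

**Lemma 5.2.** *If there is a correct circuit, then some value of the terminating calculus passes.*

*Proof.* Let $F(z)$ call $z$ once for each node, passing the tokens obtained for its inputs. At sources it passes $\langle\emptyset\rangle$. It returns the token of the output node.

Condition (P0) is immediate. In the test world all contents are small, and in world $d$ they all equal $\{d\}$.

In the real world all contents are singletons. If a gate node has content $\{c\}$ with $c\neq e$, then its inputs have contents $\{a\},\{b\}$ with $a,b\in C$ and $c\in g(a,b)$. So the signals different from $e$ extend to a valuation. The output is therefore $e$ or accepted. ∎

**Lemma 5.3.** *If some value of either calculus passes, then there is a correct circuit.*

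*Proof.* Let $F$ pass. We extract a sequence of calls from $F$, show that the relevant arguments are projections, and read off a circuit.

*Step 1: a fixed sequence of calls.* Take a terminating run of $F(z_{\rm null})$. Perform it symbolically, keeping $z$ as a variable and representing the result of the $j$-th call to $z$ by a new variable $y_j$. These variables have function types, so only applications inspect them. Every application of a $y_j$ returns $\mathsf{false}$ in this run.

We obtain calls $z(g_j,V_j,V'_j)$ for $1\le j\le k$, and a final result $V$. The free variables of $V_j,V'_j$ are among $z,y_1,\dots,y_{j-1}$. Those of $V$ are among $z,y_1,\dots,y_k$.

For a token $U$ with free variables among $z,y_1,\dots,y_n$, put

$$U^w(S_1,\dots,S_n)=\big\|\,U[z_w/z,\langle S_1\rangle/y_1,\dots,\langle S_n\rangle/y_n]\,\big\|.$$

By Proposition 3.1 and (2), this is monotone in $\vec S$, and $U^w(\vec S)\subseteq U^{\rm test}(\vec S)$. These facts hold even if $U$ itself calls $z$.

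Call $S_1,\dots,S_n$, with $n\le k$, a *$w$-sequence* if for each $j\le n$ there is an $m\in\Delta_w(g_j)$ with

$$S_j=m\big(V_j^{w}(S_1,\dots,S_{j-1}),\ {V'_j}^{w}(S_1,\dots,S_{j-1})\big).$$

Every token returned by $z_w$ may answer $\mathsf{false}$. The symbolic run can therefore be replayed in any world, with any choice of maps. By induction, the $j$-th call then returns a token mutually similar to $\langle S_j\rangle$. Hence:

(3) For every $w$-sequence $\vec S$ of length $k$, some result of $F(z_w)$ has content $V^w(\vec S)$.

*Step 2: projections.* Put $B_d=\{d\}$ and $B_{\rm test}=B_{\rm real}=D$. Call a pair $(U,n)$ as above *reliable* if:

- (a) $|U^{\rm test}(\vec S)|\le2$ for every test-sequence of length $n$ whose entries are nonempty;
- (b) $U^w(\vec S)$ meets $B_w$ for every $w\ne{\rm null}$ and every $w$-sequence of length $n$ whose entries have size at most two.

By (3), (P1) and (P2), the pair $(V,k)$ is reliable.

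Suppose that $(U,n)$ is reliable. Every tuple of small sets is a test-sequence, and $(\{d\},\dots,\{d\})$ is a $d$-sequence. So Corollary 4.4 applies to $U^{\rm test}$. It gives an index $j\le n$, which we say that $U$ *selects*, such that

$$U^{\rm test}(\vec S)\supseteq S_j\quad\text{if all entries are nonempty,} \tag{4}$$

$$U^w(\vec S)\subseteq S_j\quad\text{for every }w,\text{ if all entries have size at most two.} \tag{5}$$

We claim that if $g_j\ne\mathrm{src}$, then $(V_j,j-1)$ and $(V'_j,j-1)$ are reliable. By symmetry it suffices to treat $V_j$.

For (a), take a test-sequence $\vec S$ of length $j-1$ with nonempty entries. Suppose that $X=V_j^{\rm test}(\vec S)$ has at least three elements. Extend the sequence by $S_j=X$, using the first projection, and then by singletons up to length $n$. Now (4) contradicts (a) for $U$.

For (b), take a $w$-sequence $\vec S$ of length $j-1$ with entries of size at most two, and put $X=V_j^w(\vec S)$. Enlarging the entries to small sets and using (a) for $V_j$ shows that $|X|\le2$. There are two cases.

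- If $w$ is test or some $d$, extend the sequence by $S_j=X$ and then by singletons permitted in $w$. By (5) and (b) for $U$, the set $X$ meets $B_w$.
- If $w$ is real and $X=\emptyset$, then every extension has $S_j=\emptyset$. Maps of the real world only produce sets of size at most two. So (5) contradicts (b) for $U$, and $X$ must be nonempty.

This proves the claim.

*Step 3: the circuit.* Let the output node be the index selected by $V$. Whenever $j$ is a node and $g_j\ne\mathrm{src}$, add as its inputs the indices selected by $V_j$ and $V'_j$. These exist by the claim and are smaller than $j$. Labelling node $j$ by $g_j$ gives a circuit.

Let $(c_j)$ be a valuation of this circuit. We construct a real-sequence with $S_j=\{c_j\}$ at every node. At indices that are not nodes, use any permitted map. At a source, use the constant $\{c_j\}$.

At a gate node with inputs $l,r$, property (5) gives $V_j^{\rm real}(\vec S)\subseteq\{c_l\}$, and (b) makes this an equality. Likewise ${V'_j}^{\rm real}(\vec S)=\{c_r\}$. So the map $m_{c_l,c_r,c_j}$ yields $S_j=\{c_j\}$.

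Finally, by (5), the set $V^{\rm real}(\vec S)$ is contained in the singleton of the output signal. By (3) and (P2) it meets $A\cup\{e\}$. The output signal lies in $C$, so it is accepted. ∎

*Proof of Theorem 1.* Define two values of type $\mathbf 1\to\mathsf{Bool}$:

$$\mathit{good}=\lambda u.\,\mathit{or}(\mathbf{return}\,\mathsf{true},\mathbf{return}\,\mathsf{false}),\qquad \mathit{bad}=\lambda u.\,\mathbf{return}\,\mathsf{false}.$$

These are not behaviourally equivalent.

Let $\mathit{meet}_w(x)$ be the value of the same type that, when called, either returns $\mathsf{false}$ or runs $x(d)$ for some $d\in A_w$. It is equivalent to $\mathit{good}$ if $\|x\|$ meets $A_w$, and to $\mathit{bad}$ otherwise.

Let $\mathit{big}(x)$ be the computation that chooses three distinct elements of $D$ and applies $x$ to each. It returns $\mathit{bad}$ if all three answers are $\mathsf{true}$, and $\mathit{good}$ otherwise.

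Define

$$N_1=\lambda F.\ \mathbf{let}\,F(z_{\rm null})\Rightarrow v\ \mathbf{in}\ \mathit{or}(\mathbf{return}\,\mathit{good},\mathbf{return}\,\mathit{bad}).$$

Define $M_1$ in the same way, but with the final choice replaced by a choice among:

- $\mathbf{return}\,\mathit{good}$;
- $\mathbf{let}\,F(z_{\rm test})\Rightarrow x\ \mathbf{in}\ \mathit{big}(x)$;
- $\mathbf{let}\,F(z_w)\Rightarrow x\ \mathbf{in}\ \mathbf{return}\,\mathit{meet}_w(x)$, for each $w\ne{\rm null}$.

Both terms belong to the terminating calculus and have order four.

If (P0) fails, neither $M_1(F)$ nor $N_1(F)$ has a result. Otherwise the results of $N_1(F)$ are $\mathit{good}$ and $\mathit{bad}$. Up to $\equiv$, the results of $M_1(F)$ are $\mathit{good}$ and possibly $\mathit{bad}$, and the latter occurs exactly when (P1) or (P2) fails.

Thus $M_1\equiv N_1$ iff no value passes. By Lemmas 5.2 and 5.3, this holds iff there is no correct circuit. Lemma 4.2 completes the proof. ∎

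The terms $M_1$ and $N_1$ are always mutually similar, since $\mathit{bad}\lesssim\mathit{good}$. The undecidability therefore lies entirely in the distinctions that negation adds to the logic.

**Corollary 5.4.** *In both settings of Theorem 1, satisfiability of finite formulas is undecidable at order three.*

*Proof.* Write $\hat d$ for $(d\mapsto\Diamond\{\mathsf{true}\})$. Passing is expressed by

$$(z_{\rm null}\mapsto\Diamond\top)\ \wedge\ \Big(z_{\rm test}\mapsto\neg\Diamond\bigvee_{|S|=3}\bigwedge_{d\in S}\hat d\Big)\ \wedge\bigwedge_{w\ne{\rm null}}\Big(z_w\mapsto\neg\Diamond\neg\bigvee_{d\in A_w}\hat d\Big).\qquad∎$$

## 6 Undecidability of contextual equivalence

**Theorem 2.** *In the full calculus with $\Box\in\mathcal O$, contextual equivalence of closed finite computations of order two is $\Pi^0_1$-hard.*

The computation we construct chooses a hidden world and returns a function. A context can call that function without risking divergence only by supplying a correct circuit. The tokens of this section are protected by keys.

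Fix a gate system. Let $\mathsf{Key}$ have four elements, and now put $\mathsf{Tok}=\mathsf{Key}\to C$. A *world* $w$ consists of:

- a *mode*, which is test, real, or an element $d\in C$;
- a *forbidden key*, the other three keys being *permitted*;
- a *secret* $s\in\{0,1\}$.

For a function $u$ from the permitted keys to $C$, let $\lceil u\rceil$ be the token that returns $u(k)$ on a permitted key $k$ and diverges on the forbidden key. We write $\lceil c\rceil$ when $u$ is constantly $c$.

To *read* a token is to apply it once to each permitted key. A reading is *valid* in mode test if it has at most two distinct values. It is valid in mode $d$ if it is constantly $d$, and in mode real if it is constant.

Fix a closed constant token $\delta$. We define a function of order two,

$$f_w:\ (G\cup\{\mathrm{main}\},\ \{0,1\},\ \mathsf{Tok},\ \mathsf{Tok},\ \{0,1\}\to\mathsf{Tok})\to\mathsf{Tok},$$

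where $G$ again consists of the gates and $\mathrm{src}$. On arguments $(g,s',x,y,h)$ it behaves as follows, diverging whenever a check fails.

- If $g=\mathrm{main}$, it runs $h(s)$, reads the result, and checks that the reading is valid. In mode real it also checks that the value read is in $A$. It then returns $\delta$.
- If $g\in G$, it checks that $s'=s$. If $g\ne\mathrm{src}$, it reads $x$ and $y$ and checks that both readings are valid. It then returns a token according to the mode:
  - in mode test, any $\lceil u\rceil$ such that $u$ takes at most two values;
  - in mode $d$, the token $\lceil d\rceil$;
  - in mode real, any $\lceil c\rceil$ with $c\in I$ if $g=\mathrm{src}$, and otherwise any $\lceil c\rceil$ with $c\in g(a,b)$, where $a,b$ are the values read.

**Lemma 6.1.** *There is a correct circuit iff there is a tuple of values $\vec W$, with no free variable other than $f$, such that $f_w(\vec W[f_w/f])$ must converge for every world $w$.*

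*Proof.* Given a correct circuit, call main with the following function $h$. It receives the secret, calls $f$ once for each node, and returns the token of the output node. All readings are valid. In mode real the tokens describe a valuation, so the last check also succeeds.

Conversely, suppose that $\vec W$ is given. Its base components are constants. Its label must be main, since any other call diverges in a world with the opposite secret. From now on we consider only worlds with secret $0$.

We shall repeatedly use the following observation. No run is infinite, so every call of $f_w$ that is reached returns, and every check that is reached succeeds.

*Step 1: a fixed sequence of calls.* Evaluate $h(0)$ symbolically, with $f$ a variable, always taking the left branch of a choice. Let calls to main return $\delta$. Let the $j$-th other call, with label $g_j$ and token arguments $V_j,V'_j$, return a new variable $y_j$.

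By the observation, the actual computation in any world can follow this evaluation, with $y_j$ instantiated by any token that the call may return. The evaluation is therefore finite and never calls a label in $G$ with the wrong secret. It also never applies a $y_j$ to a key, since that would diverge in a world forbidding the key. Let $V$ be its result.

*Step 2: projections.* Let $U$ be $V$, or one of $V_j,V'_j$ with $g_j\ne\mathrm{src}$. Let $y_1,\dots,y_n$ be the variables introduced before $U$ is read. In mode test, $U$ is read under every instantiation $y_i=\lceil u_i\rceil$ in which each $u_i$ takes at most two values. In mode $d$, it is read with every $y_i=\lceil d\rceil$.

For a key $k$ and a tuple $\vec a\in C^n$, consider symbolic evaluations of $U(k)$ with the following rules.

- Choices are resolved arbitrarily.
- The application $y_i(k)$ returns $a_i$.
- Calls to main return $\delta$.
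- Any other call with secret $0$ returns a new token variable, whose answer at $k$ is an arbitrarily chosen signal.

Call an evaluation *blocked* if it calls a label in $G$ with secret $1$, or applies a token variable to a key $k'\ne k$.

Take any test world permitting $k$, and any instantiation as above with $u_i(k)=a_i$. The actual computation of $U(k)$ can follow each of these evaluations, because calls return and may return any constant token. Hence no evaluation is infinite. None is blocked either, as we see by taking the $u_i$ constant and, where relevant, forbidding $k'$.

Let $\varphi_k(\vec a)$ be the nonempty set of results of these evaluations. We have two facts.

- (i) In every such test world and instantiation, each member of $\varphi_k(\vec a)$ is a possible result of $U(k)$.
- (ii) In any world permitting $k$, with $y_i=\lceil u_i\rceil$ and $u_i(k)=a_i$, every result of $U(k)$ belongs to $\varphi_k(\vec a)$.

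Fact (ii) holds because no evaluation is blocked. A terminating run therefore follows one of them, once the steps inside calls of $f_w$ are disregarded.

By (ii) in mode $d$, we have $d\in\varphi_k(d,\dots,d)$.

Now let $k_1,k_2,k_3$ be distinct keys, and let $\vec a^{\,1},\vec a^{\,2},\vec a^{\,3}$ lie in a common box. Use the test world permitting these keys, with $u_i(k_l)=a^l_i$. By (i) and the validity of every reading:

(6) No three signals $p_l\in\varphi_{k_l}(\vec a^{\,l})$, for $l=1,2,3$, are pairwise distinct.

Apply (6) with $\vec a^{\,1}=\vec a^{\,2}=\vec a$, with $\vec a^{\,3}=(d,\dots,d)$, and with $p_3=d$. Since $d$ is arbitrary and $|C|\ge3$, we get $p_1=p_2$. Thus all the sets $\varphi_k(\vec a)$ are equal to one singleton $\{\psi(\vec a)\}$.

By (6), the function $\psi$ satisfies the hypotheses of Lemma 4.3. It is therefore the projection onto some index, which we say that $U$ selects.

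*Step 3: the circuit.* Take a node labelled $g_j$ for each $y_j$. The inputs of a gate node are the indices selected by $V_j$ and $V'_j$. The output is the index selected by $V$.

Let $(c_j)$ be a valuation. By induction and (ii), the computation in mode real can follow Step 1 with $y_j=\lceil c_j\rceil$. Indeed, the values read at a gate node are the signals of its inputs, so the call may return $\lceil c_j\rceil$. The final reading is the output signal, and the check in main shows that it is accepted. ∎

*Proof of Theorem 2.* Let $f_\bot$ be the everywhere divergent function, and put

$$M_2=\mathrm{OR}_w\ \mathbf{return}\,f_w,\qquad N_2=\mathit{or}(M_2,\ \mathbf{return}\,f_\bot).$$

Suppose that there is a correct circuit, and take $\vec W$ from Lemma 6.1. The context that binds $f$, runs $f(\vec W)$ and returns the unit value must converge on $M_2$. It diverges on one branch of $N_2$.

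Now suppose that there is no correct circuit, and let $K[-]$ be any context of base type. Call a value returned by a copy of the hole an *instance*.

Every run of $K[M_2]$ is matched by a run of $K[N_2]$. Conversely, a terminating run of $K[N_2]$ never applies an instance $f_\bot$. Replacing those instances by some $f_w$ gives a run of $K[M_2]$ with the same result. So the results agree, and if $K[N_2]$ must converge then so must $K[M_2]$.

It remains to exclude the case in which $K[M_2]$ must converge but $K[N_2]$ has an infinite run. That run applies some instance, since otherwise the same replacement gives an infinite run of $K[M_2]$.

Consider the first such application. Represent the instance being applied by a variable $f$, and replace all other instances $f_\bot$ by some fixed $f_w$. The application has the form $f(\vec W)$, and the preceding steps do not depend on the value of $f$. So for every $w$, some run of $K[M_2]$ goes on to evaluate $f_w(\vec W[f_w/f])$. All these computations must converge, contradicting Lemma 6.1.

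Thus $M_2\equiv_{\rm ctxt}N_2$ iff there is no correct circuit, for both demonic and neutral choice. Lemma 4.2 completes the proof. ∎

## 7 Restricting the logic

Some set of formulas always characterises contextual equivalence, namely the set of all formulas invariant under it. This follows from the expressive completeness observed in [15, Section 5]. A useful restriction, however, should be given by formation rules.

**Definition 7.1.** A *grammar* has finitely many nonterminals, each standing for value formulas or computation formulas of some finite type. It has a start symbol and finitely many well-typed productions of the forms

$$X::=\{b\}\mid(\vec V\mapsto Y)\mid(-\mapsto Y)\mid o\,Y\mid\neg Y\mid Y\wedge Y'\mid Y\vee Y'\mid\textstyle\bigwedge Y\mid\bigvee Y.$$

Here $o\in\mathcal O$, and $\vec V$ is a specified tuple of closed finite values. The form $(-\mapsto Y)$ allows every tuple of closed values. The last two forms allow any family of formulas generated by $Y$.

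The whole logic, its positive fragment and its finitary fragment are all given by grammars at each finite type. So are fragments that bound the nesting of connectives, or that restrict which connectives may occur beneath which modalities.

**Theorem 3.** *Work in the full calculus.*

1. *Given a grammar and two closed finite terms of order at most two, it is decidable whether they satisfy the same generated formulas. In particular, $\equiv$ is decidable at these types.*
2. *If $\Box\in\mathcal O$, then no algorithm produces, for each finite type of order two, a grammar that characterises contextual equivalence of computations at that type.*

*Proof.* We assign a *profile* to each closed term of finite type of order at most two, by induction on the type.

- The profile of a base value is the value itself.
- The profile of a computation is the set of profiles of its results, together with whether it must converge.
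- The profile of a function is the table of profiles of its applications to the representative arguments described next.

Argument types have order at most one, so their own arguments are base values. At such types, every table of profiles is realised by a finite term built from $\mathbf{case}$, $\mathit{or}$ and $\Omega$, provided that it never pairs an empty set of results with must-convergence. Take these terms as representatives. By Proposition 3.1 and induction, every closed value of order at most one is behaviourally equivalent to the representative with its profile.

The possible tables at each type form a computable finite set, and the profile of a closed finite term is computable. Each formula determines a set of profiles, and each formula constructor acts computably on these sets. For $(\vec V\mapsto\Phi)$, Proposition 3.1 allows us to replace $\vec V$ by its representatives. Infinite conjunctions and disjunctions reduce to finite intersections and unions.

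A least fixed point computation therefore finds all the sets of profiles defined by each nonterminal reachable from the start symbol. This proves (1). An algorithm as in (2), combined with (1), would decide contextual equivalence at order two, contradicting Theorem 2. ∎

A grammar characterising the contextual preorder would also characterise contextual equivalence, so the preorder is excluded as well. For angelic choice, on the other hand, Proposition 3.2 shows that removing negation is enough at finite types.

## 8 Discussion and related work

The closest earlier result is Loader's undecidability theorem for finitary PCF [9]. It depends on divergence and on the absence of parallel operations. Theorem 1 holds without divergence, and also with angelic choice, where parallel-or is definable. Theorem 2 holds at order two, whereas the deterministic problem is decidable up to order three as a consequence of Sieber's work [13]. Neither proof uses Loader's theorem. Xiao and Sun [17] recently proved that tree equivalence of higher-order recursion schemes is undecidable. That problem concerns infinite trees generated by recursion, while our input terms contain no recursion.

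Several ingredients come from elsewhere. Representing the cells of a word by parallel evaluations of one term is the method of Loader [8] and Urzyczyn [16], which Lemma 4.2 adapts to circuits. Lemma 4.3 is Yablonskii's [18]. Corollary 4.4 is an instance of the projectivity of ordered sets studied by Corominas [3]. The use of keys in Section 6 is modelled on multi-prover proofs [2]: separate calls of a stateless function cannot communicate, so their answers can be checked against each other.

Matache and Staton [10] obtain a logic for contextual equivalence with algebraic effects in a continuation-passing language. There, the continuation is an argument and can be specified in a formula. Theorem 3 concerns the direct-style logic of [15], and does not exclude logics with such additional constructs. For probabilistic choice, Crubillé and Dal Lago [4] prove that call-by-value bisimilarity already coincides with contextual equivalence.

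Murawski [11] shows that must-equivalence is decidable at order two for finitary nondeterministic Idealized Algol, whose contexts have local state. The proof of Theorem 2 depends on its absence. A context with state could store the keys passed to its tokens.

We have not determined the least orders at which undecidability begins. Behavioural equivalence at order three and demonic contextual equivalence at order one are left open. Our theorems also concern nondeterminism only. It remains to find conditions on a general family of modalities that determine which of the two equivalences is decidable.
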